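\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{natbib}
\usepackage[top=3cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A short proof of the Duval--Mariucci bounds for the distribution function of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duval and Mariucci gave non-asymptotic bounds for the distance between $\PP(|X_t|>\eps)$ and $t\nu(|x|>\eps)$, when the L\'evy measure $\nu$ of $X$ has a density dominated near the origin by an $\alpha$-stable one. We derive their bounds, for finite and infinite variation, from a single elementary inequality. No assumption is added, the admissible range of $t$ is wider and the constants are no larger.
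\end{abstract}

\section{Introduction and motivations}

Over a short time, a large increment of a L\'evy process is typically caused by one large jump. This is why the L\'evy measure can be estimated by counting large increments, and the bias of such an estimator is governed by the error made in identifying increments with jumps. When the threshold is allowed to decrease with the sampling step, this error must be controlled explicitly in both variables.

Let $X$ be a L\'evy process without Gaussian part and with L\'evy measure $\nu(dx)=f(x)dx$. We suppose either that $X$ has finite variation and $X_t=\sum_{s\le t}\Delta X_s$, or that $X$ is symmetric. For $\rho>0$ set
\[
\lambda_\rho:=\int_{|x|>\rho}\nu(dx),\qquad \sigma^2(\rho):=\int_{|x|\le\rho}x^2\nu(dx),\qquad b(\rho):=\int_{|x|\le\rho}x\,\nu(dx),
\]
with $b(\rho):=0$ in the symmetric case. The L\'evy--It\^o decomposition reads
\begin{equation}\label{eq:LI}
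X_t=tb(\rho)+M_t(\rho)+Z_t(\rho).
\end{equation}
Here $M_t(\rho)$ is the compensated sum of the jumps of size at most $\rho$, which has mean $0$ and variance $t\sigma^2(\rho)$. The other jumps form the independent compound Poisson process $Z(\rho)$, of intensity $\lambda_\rho$. We write $\wedge$ and $\vee$ for minimum and maximum, $x_+=x\vee0$ and $\ln_+x=\ln(x\vee1)$. The object of this paper is the remainder
\[
R_t(\eps):=\big|\PP(|X_t|>\eps)-t\lambda_\eps\big|\vee\big|\PP(|X_t|\ge\eps)-t\lambda_\eps\big|.
\]

It is classical that $R_t(\eps)=o(t)$ as $t\to0$ (see \citealp{Bertoin}, Chapter I). To go further, one needs to know that the small jumps rarely add up to a value well above $\rho$. The fourth moment of $M_t(\rho)$ is only of order $t$, because of the contribution of a single jump. Subtracting the maximal jump size removes this contribution.

\begin{lemma}\label{lem:four}
For all $\rho>0$ and $t>0$,
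\[
\E\big[(|M_t(\rho)|-\rho)_+^4\big]\le3\big(t\sigma^2(\rho)\big)^2 .
\]
\end{lemma}

Small-time expansions obtained by conditioning on the number of large jumps were studied by \citet{RW} and by \citet{FH}. The latter paper gives expansions of any order for smooth $f$. \citet[Proposition 2.1]{F} obtained a remainder of order $t^2$ for locally Lipschitz $f$, and \citet{Marchal} showed that fractional powers of $t$ can occur without regularity. These results concern thresholds that stay away from $0$.

Bounds that are explicit in both $t$ and $\eps$ are due to \citet{DM}, hereafter [DM]. Their main result (Theorems 2, 4 and 5 there) assumes that $f(x)\le M|x|^{-1-\alpha}$ near $0$. It gives a remainder of order $t^2$ if $\alpha<1$. For symmetric $f$ it gives the order $t^2\ln(1/t)$ if $\alpha=1$ and $t^{1+1/\alpha}$ if $\alpha>1$, and $t^2$ in both cases if $f$ is Lipschitz around $\eps$. The proof goes through two theorems on the small jumps (Theorems 1 and 3 there) and six lemmas.

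Our contribution is a short proof of all five theorems. It uses one truncation level, and reduces each case to a bound on the first or second moment of the small jumps. The two theorems on the small jumps are no longer needed as steps, and follow as special cases.

Section \ref{sec:main} states the results and explains what the argument takes from earlier work. Section \ref{sec:proofs} proves them. Appendix \ref{sec:app} contains the proof of Lemma \ref{lem:four} and compares our constants with those of [DM].

\section{Non-asymptotic expansions}\label{sec:main}

For $\alpha\in(0,2)$ and $M>0$, the classes of densities used in [DM] are
\[
\mathscr L_{M,\alpha}:=\big\{f:\ f(x)\le M|x|^{-1-\alpha}\text{ for }0<|x|\le2\big\},\qquad
\mathscr L_M:=\big\{f:\ f(x)\le M\text{ for }|x|\ge1\big\}.
\]
Given $\eps>0$ and $t>0$, we use throughout the notation
\[
r:=\eps\wedge1,\qquad u:=Mt\,r^{-\alpha}.
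\]
The first two theorems are stated under the assumption
\begin{equation}\label{H}
f\in\mathscr L_{M,\alpha}\ \text{ if }\eps\le1,\qquad f\in\mathscr L_{M,\alpha}\cap\mathscr L_M\ \text{ if }\eps>1.\tag{H}
\end{equation}

\subsection{Finite variation L\'evy processes}

\begin{theorem}\label{th:fv}
Let $\alpha\in(0,1)$ and $\eps>0$, and assume \eqref{H}. For all $0<t\le(1-\alpha)r^\alpha/(4M)$,
\[
R_t(\eps)\le2t^2\lambda_r^2+\Big(216+\frac8{1-\alpha}\Big)u^2.
\]
If $f$ is symmetric, the bound holds for all $t>0$, with $27$ in place of $216$.
\end{theorem}

This contains the four statements of Theorem 2 in [DM].

\subsection{Symmetric infinite variation L\'evy processes}

The next two results correspond to Theorems 4 and 5 in [DM]. Neither restricts $t$, and neither bound grows with $\eps$.

\begin{theorem}\label{th:iv}
Let $\alpha\in[1,2)$ and $\eps>0$. Assume that $f$ is symmetric and satisfies \eqref{H}. For all $t>0$,
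\[
R_t(\eps)\le2t^2\lambda_r^2+\frac{40u^2}{(2-\alpha)^2}+
\begin{cases}
8u^2\Big(1+\ln_+\dfrac1{8u}\Big)&\text{if }\alpha=1,\\[2ex]
\dfrac{4^\alpha u}{\alpha-1}\Big(\dfrac{2u}{2-\alpha}\Big)^{1/\alpha}&\text{if }\alpha\in(1,2).
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{th:lip}
Let $\alpha\in[1,2)$ and $\eps>0$. Assume that $f\in\mathscr L_{M,\alpha}$ is symmetric and $Mr^{-2-\alpha}$-Lipschitz on $(\eps-r/4,\eps+r/4)$. For all $t>0$,
\[
R_t(\eps)\le2t^2\lambda_1^2+\frac{73\cdot4^\alpha}{(2-\alpha)^2}\,u^2 .
\]
\end{theorem}

The interval in Theorem \ref{th:lip} is contained in the interval $(3r/4,2\eps-3r/4)$ on which [DM] require the same Lipschitz bound.

For $\eps\le1$, the process $tb(\eps)+M_t(\eps)$ has L\'evy density $f\1_{[-\eps,\eps]}$, for which $\lambda_\eps=0$. Applying Theorems \ref{th:fv} and \ref{th:iv} to this process gives Theorems 1 and 3 of [DM] in the following form.

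\begin{corollary}\label{cor}
Let $\eps\in(0,1]$. Under the assumptions of Theorem \ref{th:fv} or of Theorem \ref{th:iv}, the probability $\PP(|tb(\eps)+M_t(\eps)|\ge\eps)$ is at most the corresponding bound with the term $2t^2\lambda_r^2$ deleted.
\end{corollary}

\subsection{Discussion}

\noindent\textbf{Strength of the results}
Appendix \ref{sec:const} checks that these bounds imply those of [DM] with the constants printed there. One statement needs a correction first. For $\alpha=1$, Theorem 4 of [DM] contains a logarithm whose argument is $0$ for $\eps\le1$ and tends to $0$ as $\eps\downarrow1$, so it cannot hold literally. We read the logarithms in that statement as $\ln_+$. For the optimality of the powers of $t$, see Section 2.3 of [DM] and \citet{Marchal}.
\medskip

\noindent\textbf{Strategy of the proofs}
In [DM], the decomposition \eqref{eq:LI} is used with $\rho=r$ or $\rho=3r/4$. A single small jump can then come close to the threshold, and the small jumps have to be decomposed again. The one-jump term is then bounded by integrating tail estimates over many separate ranges, whose endpoints depend on the drift.

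We take $\rho=r/4$. By Lemma \ref{lem:four}, we may discard the event that the small jumps add up to $r$ or more. We then integrate over the large jump first. This leaves a function $D$ of the sum of the small jumps, which is bounded by a multiple of $|x|$, or of $x^2$ in the Lipschitz case. No exponential inequality or recentering of compound Poisson sums is needed, and the sign of the drift plays no role.

Truncating below half the threshold and integrating out the large jump are both done, for asymptotic purposes, in \citet[Section 3]{FH}. The cancellation between $f(\eps-z)$ and $f(\eps+z)$ used for Theorem \ref{th:lip} appears in Lemma 6 of [DM]. The splitting used to bound a first moment in Section \ref{sec:piv} is standard (see \citealp{MR}), as is the use of truncated powers instead of exponentials in tail bounds (see \citealp{Bentkus}). What we add is Lemma \ref{lem:four}, for which we know no reference, and the reduction of all cases to Lemma \ref{lem:main} below.

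\subsection{Extension}

The proofs of Lemma \ref{lem:main} and of \eqref{eq:D1} use neither symmetry nor the value of the drift. Lemma \ref{lem:four} also holds when a Brownian part $\Sigma W_t$ is added to $M_t(\rho)$, with $\Sigma^2+\sigma^2(\rho)$ in place of $\sigma^2(\rho)$. Thus let $X$ be any L\'evy process whose L\'evy density satisfies \eqref{H}, and let $\mu$ and $V$ be the mean and variance of $(X_t-Z_t(r/4))/r$. If $|\mu|\le1/2$, then
\[
R_t(\eps)\le768V^2+t^2\lambda_{r/4}^2+4^{\alpha\vee1}u\big(|\mu|+\sqrt V\big).
\]

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Fix $t$ and $\eps$, and measure lengths in units of $r$. The threshold becomes $a:=\eps/r\ge1$, and
\[
\frac{X_t}r=S+Z,\qquad S:=\frac{tb(r/4)+M_t(r/4)}r,\qquad Z:=\frac{Z_t(r/4)}r.
\]
The rescaled jumps up to time $t$ have intensity $h(y):=trf(ry)$. Those with $|y|\le1/4$ make up $S$, and the others make up the independent variable $Z$. Set
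\[
\mu:=\E[S],\qquad V:=\operatorname{Var}(S),\qquad g(y):=h(y)\1_{|y|>1/4},\qquad \lambda:=\int_\R g(y)dy=t\lambda_{r/4}.
\]
Since $\int_{|y|>a}g(y)dy=t\lambda_\eps$, the effect of a shift by $x$ on the one-jump term is
\begin{equation}\label{eq:D}
D(x):=\int_{|x+y|>a}g(y)dy-t\lambda_\eps=\int_0^xg(a-z)dz-\int_0^xg(-a-z)dz .
\end{equation}

\begin{lemma}\label{lem:main}
If $|\mu|<3/4$, then $R_t(\eps)\le I_1+I_2+I_3$, where
\[
I_1:=\frac{3V^2}{(3/4-|\mu|)^4},\qquad I_2:=\lambda\Big(t\lambda_r\vee\frac\lambda2\Big),\qquad I_3:=\E\big[|D(S)|\1_{|S|<1}\big].
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:four} gives $\E[(|S-\mu|-1/4)_+^4]\le3V^2$, so $\PP(|S|\ge1)\le I_1$ by the Markov inequality. At the cost of $I_1$, we may therefore replace $S$ by $\bar S:=S\1_{|S|<1}$.

The number $N$ of jumps in $Z$ is Poisson with mean $\lambda$. If $N=0$, then $|\bar S+Z|<1\le a$. The event $N=1$ contributes $e^{-\lambda}(t\lambda_\eps+\E[D(\bar S)])$ to $\PP(|\bar S+Z|>a)$. Hence
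\[
\PP(|\bar S+Z|>a)-t\lambda_\eps=e^{-\lambda}\E[D(\bar S)]+\PP(|\bar S+Z|>a,\,N\ge2)-(1-e^{-\lambda})t\lambda_\eps .
\]
The first term is at most $I_3$ in absolute value. The other two have opposite signs, and their absolute values are at most $\lambda^2/2$ and $\lambda t\lambda_r$ respectively. The same lines apply with $\ge a$ in place of $>a$.
\end{proof}

We now estimate these terms. If $f\in\mathscr L_{M,\alpha}$, then $h(y)\le u|y|^{-1-\alpha}$ for $0<|y|\le2/r$, and so
\begin{equation}\label{eq:V}
V=\int_{|y|\le1/4}y^2h(y)dy\le\frac{2\cdot4^{\alpha-2}}{2-\alpha}\,u .
\end{equation}
The mean of $y^{-2}$ over $(1/4,1)$ is $4$, so the mean of $y^{-1-\alpha}$ over this interval is at most
\[
K:=4^{\alpha\vee1}.
\]
Thus $\lambda=\ell+m$ with $\ell=t\lambda_r$ and $0\le m\le\frac32Ku$. Both $\ell(\ell+m)$ and $\frac12(\ell+m)^2$ are at most $2\ell^2+\frac23m^2$, whence
\begin{equation}\label{eq:I2}
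I_2\le2t^2\lambda_r^2+\tfrac32K^2u^2 .
\end{equation}

Assume now \eqref{H}, so that $h(y)\le u(|y|\wedge1)^{-1-\alpha}$ for $0<|y|\le a+1$, and let $|x|<1$. The two integrals on the right of \eqref{eq:D} have the same sign. Up to sign and reflection, each is the integral of $h$ over an interval $(c,d)$ with $c\ge1/4$, $1\le d\le a+1$ and $d-c\le|x|$. The mean of a nonincreasing function over an interval does not increase when an endpoint moves to the right. So the mean of $(y\wedge1)^{-1-\alpha}$ over $(c,d)$ is at most $K$. It follows that
\begin{equation}\label{eq:D1}
|D(x)|\le Ku|x|\quad\text{for }|x|<1,\qquad\text{and hence}\qquad I_3\le Ku\,\E|S| .
\end{equation}

\subsection{Proof of Theorem \ref{th:fv}}

Here $K=4$, and $V\le u/2$ by \eqref{eq:V}. As $S$ is the sum of its jumps,
\[
|\mu|\le\E|S|\le\int_{|y|\le1/4}|y|h(y)dy\le\frac{2u}{1-\alpha}.
\]
By \eqref{eq:I2} and \eqref{eq:D1},
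\[
I_2+I_3\le2t^2\lambda_r^2+24u^2+\frac{8u^2}{1-\alpha}.
\]
The condition on $t$ means that $u\le(1-\alpha)/4$. It gives $|\mu|\le1/2$ and $I_1\le768V^2\le192u^2$. If $f$ is symmetric, then $\mu=0$ and $I_1=\frac{256}{27}V^2\le3u^2$ for all $t$. Lemma \ref{lem:main} concludes the proof. \qed

\subsection{Proof of Theorem \ref{th:iv}}\label{sec:piv}

Here $\mu=0$ and $K=4^\alpha$. Set $\beta:=2-\alpha$. By \eqref{eq:V} and \eqref{eq:I2},
\[
I_1+I_2\le2t^2\lambda_r^2+\frac{38+384\beta^2}{16^\beta}\,\frac{u^2}{\beta^2}\le2t^2\lambda_r^2+\frac{40u^2}{\beta^2}.
\]
The last step uses $16^\beta\ge1+10\beta^2$, which follows from $e^x\ge1+x+\frac{x^2}2+\frac{x^3}6\ge1+(\frac12+\frac2{\sqrt6})x^2$ at $x=\beta\ln16$.

By \eqref{eq:D1}, it remains to bound $\E|S|$. Split the jumps in $S$ at the level $\delta:=(2u/\beta)^{1/\alpha}$. Those of size at most $\delta$ give a centered variable with variance at most $2u\delta^{2-\alpha}/\beta=\delta^2$. The others, if any, need no compensation, by symmetry. Therefore
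\[
\E|S|\le\delta+2u\int_{\delta}^{\delta\vee\frac14}y^{-\alpha}dy\le
\begin{cases}
2u\Big(1+\ln_+\dfrac1{8u}\Big)&\text{if }\alpha=1,\\[2ex]
\delta+\dfrac{\beta\delta}{\alpha-1}=\dfrac\delta{\alpha-1}&\text{if }\alpha\in(1,2).
\end{cases}
\]
Multiplying by $4^\alpha u$ gives the last term in the theorem. \qed

\subsection{Proof of Theorem \ref{th:lip}}

By symmetry, $\mu=0$ and $D(x)=\int_0^x(g(a-z)-g(a+z))dz$. The function $g$ is $u$-Lipschitz on $(a-1/4,a+1/4)$, so $|D(x)|\le ux^2$ for $|x|<1/4$. For $1/4\le|x|<1$, each integral on the right of \eqref{eq:D} involves $g$ on one half-line only, so $|D(x)|\le\lambda/2\le8\lambda x^2$. Thus $I_3\le(u+8\lambda)V$. Since $I_1\le10V^2$ and $I_2\le\lambda^2$, Lemma \ref{lem:main} gives
\[
R_t(\eps)\le(\lambda+4V)^2+uV .
\]
Set $v:=2^\alpha u/(2-\alpha)$. Then $u\le v/2$, and $V\le v/2$ by \eqref{eq:V}. As $2^\alpha\le2\alpha$ on $[1,2]$,
\[
\lambda-t\lambda_1=\int_{1/4<|y|\le1/r}h(y)dy\le\frac{2\cdot4^\alpha}{\alpha}\,u\le4v .
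\]
Hence $R_t(\eps)\le(t\lambda_1+6v)^2+v^2/4\le2t^2\lambda_1^2+73v^2$. \qed

\appendix
\section{Technical lemma and additional computations}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:four}}

The function $\varphi(x):=(|x|-\rho)_+^4$ is $C^2$, and $\varphi''(x+z)=12(|x+z|-\rho)_+^2\le12x^2$ whenever $|z|\le\rho$. By Taylor's formula,
\[
0\le\varphi(x+y)-\varphi(x)-y\varphi'(x)\le6x^2y^2,\qquad x\in\R,\ |y|\le\rho .
\]
Write $M_s=M_s(\rho)$. This martingale has bounded jumps, hence moments of all orders (\citealp{Sato}, Theorem 25.3). The local martingale in It\^o's formula for $\varphi(M_t)$ is therefore a true martingale, and
\begin{align*}
\E[\varphi(M_t)]&=\int_0^t\!\int_{|y|\le\rho}\E\big[\varphi(M_s+y)-\varphi(M_s)-y\varphi'(M_s)\big]\nu(dy)\,ds\\
&\le6\sigma^2(\rho)\int_0^t\E[M_s^2]\,ds=3\big(t\sigma^2(\rho)\big)^2 .
\end{align*}
A Brownian part would add the term $\frac12\Sigma^2\varphi''(M_s)\le6\Sigma^2M_s^2$, which amounts to replacing $\sigma^2(\rho)$ by $\Sigma^2+\sigma^2(\rho)$. \qed

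\subsection{Comparison with the constants of [DM]}\label{sec:const}

This section is not used in the proofs. Upright capitals denote the constants of [DM]. In each case we keep only some terms of their bound; the other terms are nonnegative.

\paragraph{Theorems 1 and 2 of [DM].}
Without symmetry, these assume $u\le(1-\alpha)4^{-1-\alpha}$ or $u<(1-\alpha)/5$, and Theorem \ref{th:fv} covers both ranges. Their bounds contain $2{\rm C}_1u^2$, or $2{\rm C}_2u^2$ in the symmetric case. Those of Theorem 2 also contain $2t^2\lambda_r^2$. It is thus enough to note that
\begin{align*}
{\rm C}_1&\ge16+\frac{64}{\alpha^2}+\frac{28\cdot4^{2\alpha}}{\alpha^2(2-\alpha)}+\frac{2^{2+\alpha}}{1-\alpha}\ge108+\frac4{1-\alpha},\\
{\rm C}_2&\ge4^\alpha\Big(\frac{16}{(2-\alpha)^2}+\frac1{\alpha^2}\Big)+\frac4{1-\alpha}\ge\frac{8\cdot4^\alpha}{\alpha(2-\alpha)}+\frac4{1-\alpha}\ge15+\frac4{1-\alpha},
\end{align*}
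where the last step uses $4^\alpha\ge e\alpha\ln4$.

\paragraph{Theorems 3 and 4 of [DM], $\alpha\in(1,2)$.}
The bound of Theorem 4 contains $2t^2\lambda_r^2$ for every $\alpha\in[1,2)$. For $\alpha>1$, both bounds contain ${\rm E}_1u^2\ge42u^2/(2-\alpha)^2$ and
\[
\frac{Mt^{1+1/\alpha}}{r^{1+\alpha}}\;2^{2+\alpha}\Big(1+\frac M{\alpha(2-\alpha)(\alpha-1)}\Big).
\]
The last term in Theorem \ref{th:iv} is $Mt^{1+1/\alpha}r^{-1-\alpha}\cdot4^\alpha z^{1/\alpha}/(\alpha-1)$, with $z=2M/(2-\alpha)$. Bounding the concave function $z^{1/\alpha}$ by its tangent at $2^\alpha$, and using $2^\alpha\le2\alpha$, we get
\[
\frac{4^\alpha z^{1/\alpha}}{\alpha-1}\le\frac{2\cdot4^\alpha}\alpha+\frac{2^{1+\alpha}z}{\alpha(\alpha-1)}\le2^{2+\alpha}\Big(1+\frac M{\alpha(2-\alpha)(\alpha-1)}\Big).
\]

\paragraph{Theorems 3 and 4 of [DM], $\alpha=1$.}
Apart from $2t^2\lambda_r^2$, our bound is $48u^2+8u^2\ln_+\frac1{8u}$. Both of theirs contain $(59+4/M)u^2$, together with logarithmic terms. If $\eps\le\sqrt2$, write $\frac1{8u}=\frac1{4M}\cdot\frac r{2t}$ to obtain
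\[
8u^2\ln_+\frac1{8u}\le\frac{2u^2}M+\frac{16M^2t^2}{\eps^2}\ln_+\frac\eps{2t}.
\]
If $\eps>\sqrt2$, set $C=1\wedge\frac1{2M}$ and write $\frac1{8u}=(1\vee\frac1{2M})\cdot\frac C{4t}$ to obtain
\[
8u^2\ln_+\frac1{8u}\le\frac{4u^2}M+12M^2t^2\ln_+\frac{C(1\wedge(\eps-1))}t .
\]
In each case the last term is one of the logarithmic terms of [DM].

\paragraph{Theorem 5 of [DM].}
The bound contains $2t^2\lambda_1^2$, and also ${\rm F}_1u^2$ if $\eps\le1$ or ${\rm F}_4u^2$ if $\eps>1$. Both constants exceed that of Theorem \ref{th:lip}, since
\[
{\rm F}_1\wedge{\rm F}_4\ge2{\rm K}_1\ge\frac{8e^{2+1/e}\,4^\alpha}{(2-\alpha)^2}\ge\frac{85\cdot4^\alpha}{(2-\alpha)^2}.
\]

\begin{thebibliography}{9}

\bibitem[Bentkus(2004)]{Bentkus}
Bentkus, V. (2004). On Hoeffding's inequalities. \emph{Ann. Probab.}, 32:1650--1673.

\bibitem[Bertoin(1996)]{Bertoin}
Bertoin, J. (1996). \emph{L\'evy Processes}. Cambridge University Press.

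\bibitem[Duval and Mariucci(2020)]{DM}
Duval, C. and Mariucci, E. (2020). Non-asymptotic control of the cumulative distribution function of L\'evy processes. arXiv:2003.09281. Numbering and constants refer to this version.

\bibitem[Figueroa-L\'opez(2011)]{F}
Figueroa-L\'opez, J.~E. (2011). Sieve-based confidence intervals and bands for L\'evy densities. \emph{Bernoulli}, 17:643--670.

\bibitem[Figueroa-L\'opez and Houdr\'e(2009)]{FH}
Figueroa-L\'opez, J.~E. and Houdr\'e, C. (2009). Small-time expansions for the transition distributions of L\'evy processes. \emph{Stochastic Process. Appl.}, 119:3862--3889.

\bibitem[Marchal(2009)]{Marchal}
Marchal, P. (2009). Small time expansions for transition probabilities of some L\'evy processes. \emph{Electron. Commun. Probab.}, 14:132--142.

\bibitem[Marcus and Rosi\'nski(2001)]{MR}
Marcus, M.~B. and Rosi\'nski, J. (2001). $L^1$-norms of infinitely divisible random vectors and certain stochastic integrals. \emph{Electron. Commun. Probab.}, 6:15--29.

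\bibitem[R\"uschendorf and Woerner(2002)]{RW}
R\"uschendorf, L. and Woerner, J. (2002). Expansion of transition distributions of L\'evy processes in small time. \emph{Bernoulli}, 8:81--96.

\bibitem[Sato(1999)]{Sato}
Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\end{thebibliography}
\end{document}
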